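# A short proof that C-minimal fields have the exchange property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson proved that algebraic closure has the exchange property in every C-minimal expansion of ACVF. We give a short proof from the definition of C-minimality, using only compactness and the o-minimal monotonicity theorem. The main step is that the leading term of $f(x^2)/f(x)^2$ is invariant under rotations on a thin annulus, which forces its absolute value to be constant.

## 1. Introduction

Let ACVF be the theory of algebraically closed, nontrivially valued fields. An expansion $T$ of ACVF is *C-minimal* if, in every model $K$ of $T$, every definable subset of $K$ is a finite Boolean combination of balls and points. Throughout, "definable" allows parameters.

**Theorem** (Johnson [6, Theorem 6.4]). *Let $T$ be a C-minimal expansion of ACVF, and let $K\models T$, $A\subseteq K$ and $b,c\in K$. If $c\in\operatorname{acl}(Ab)\setminus\operatorname{acl}(A)$, then $b\in\operatorname{acl}(Ac)$.*

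There is no assumption on the characteristic, on definable completeness, or on the structure induced on the value group or residue field.

### Previous work

Exchange can fail in general C-minimal structures [8, Example 3.2]. Haskell and Macpherson asked whether it holds in C-minimal fields [4, Problem 6.4]. Hrushovski and Kazhdan proved it for V-minimal theories [5, Lemma 3.57].

To my knowledge, Johnson's is the only previous proof of the full theorem. It has three parts.

1. The "bad function" criterion of [4, Proposition 6.1] turns a failure of exchange into a definable injection from a ball into $K/\mathcal O$, where $\mathcal O$ is the valuation ring.
2. This injection is factored locally through the value group $\Gamma$, following Cubides Kovacsics and Delon [2].
3. A linearity theorem [6, §4] leads to a contradiction. It says that a definable subset of $\mathrm{RV}^2$ of dp-rank one projects to a finite union of points and line segments in $\Gamma^2$. Its proof classifies fibres up to translation and studies their stabilizers. It uses stable embeddedness and elimination of imaginaries for both the value group and the residue field.

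Exchange has since been proved for weakly o-minimal theories of ordered fields [7, Appendix A], with a further proof and a generalization in [1]. Those arguments use the ordering of the field.

### What is new

The contribution of this paper is the proof, which replaces the three parts above by two elementary arguments.

- In place of the linearity theorem we use a single *doubling identity* (Lemma 2), proved directly from the quotient $f(x^2)/f(x)^2$.
- In place of bad functions and local factorization we use a *gap* between zero and the nonzero generic values of a function (Lemma 3), followed by the pigeonhole principle (Proposition 4).

The proof uses no cell decomposition, generic continuity, dp-rank, Morley rank, stable embeddedness, or elimination of imaginaries. Apart from compactness, the only theorem it quotes is the following textbook result [3, Chapter 3, (1.2)].

**Monotonicity theorem.** *In a densely ordered o-minimal structure without endpoints, the domain of a definable partial function of one variable is a finite union of points and open intervals on each of which the function is constant or strictly monotone.*

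Some ideas come from earlier work. Lemma 2 ends with a definable set that splits infinitely many spheres, the same obstruction as in Johnson's "bad families" [6, §4] and in [2, §3]. Formula (1) below is a version of the $\Gamma$-factorization of [2, Theorem 3.1]. Step 1 of Lemma 2 is an instance of the known orthogonality of the value group and the residue field. The use of symmetric functions at the end is standard. We prove everything we need about these. We do not reprove the results of [6] on polynomial boundedness and differentiability.

## 2. Definable sets in one variable

Algebraic closure is unchanged in elementary extensions, so we assume that $K$ is $\aleph_1$-saturated. We write the valuation multiplicatively, as $|\cdot|\colon K\to\Gamma\cup\{0\}$, and write $\operatorname{res}\colon\mathcal O\to k$ for the residue map. A *unit* is an element $u$ with $|u|=1$. Since $K\models\mathrm{ACVF}$, the group $\Gamma$ is nontrivial and divisible, and the roots of unity have infinitely many distinct residues.

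Radii always lie in $\Gamma$. The closed ball $B(a,r)=\{x:|x-a|\le r\}$ is a disjoint union of infinitely many open balls of radius $r$, which we call its *classes*. A condition holds for *almost all* $x\in B(a,r)$ if it holds outside finitely many classes. By the ultrametric inequality:

$$\text{A ball or point either contains }B(a,r)\text{ or meets at most one of its classes.}\tag{$*$}$$

A *sphere* is a set $\{x:|x|=r\}$. For $x,y\in K^\times$, write $x\sim y$ if $x/y$ is a unit with residue $1$. The $\sim$-classes in the sphere of radius $r$ are the classes of $B(0,r)$ that do not contain $0$.

Every definable $X\subseteq K$ has the following three properties.

- **(C1)** The boundary of $X$ is finite. In particular, if $X$ is infinite, it contains a ball.
- **(C2)** If $X$ meets infinitely many classes of a closed ball $B$, it contains almost all points of $B$.
- **(C3)** There is a partition of $\Gamma$ into finitely many points and open intervals such that, for each of these intervals $I$, the set $\{x:|x|\in I\}$ is contained in $X$ or disjoint from $X$. In particular, $X$ contains all but finitely many of the spheres that it meets.

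Each property is preserved by Boolean combinations and is clear for points, so it suffices to check balls. For (C1), balls are clopen. For (C2), use $(*)$. For (C3), a ball either lies in one sphere or is defined by $|x|<r$ or by $|x|\le r$.

By (C2), every definable subset of $k$ is finite or cofinite. By (C3), the ordered set $\Gamma$, equipped with all relations definable in $K$, is o-minimal. So the monotonicity theorem applies to it.

Finally, "for almost all" is a first-order quantifier: $X$ contains almost all points of $B=B(a,r)$ if and only if every $t\in B(0,r)$ is a difference of two points of $X\cap B$. Indeed, if $X$ contains almost all points of $B$, then so does $X+t$, and the two sets meet in $B$. If not, then $X\cap B$ lies in finitely many classes by (C2), so its differences lie in finitely many classes of $B(0,r)$.

**Lemma 1.** *Let $f\colon K\to K$ be definable. There is a definable function $\varphi_f\colon\Gamma\to\Gamma\cup\{0\}$ such that, for every $r$, we have $|f(x)|=\varphi_f(r)$ for almost all $x\in B(0,r)$. Moreover,*

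$$|f(x)|=\varphi_f(|x|)\quad\text{for all }x\neq0\text{ outside finitely many spheres.}\tag{1}$$

*Proof.* Fix $r$, and let $\zeta^n=1$ with $n\ge1$. By (C2), one of the relations $<$, $=$, $>$ holds between $|f(x)|$ and $|f(\zeta x)|$ for almost all $x\in B(0,r)$. Multiplication by $\zeta$ permutes the classes. So if the relation were $<$, almost all $x$ would satisfy

$$|f(x)|<|f(\zeta x)|<\dots<|f(\zeta^nx)|=|f(x)|,$$

which is absurd. The relation $>$ is excluded in the same way, so equality holds for almost all $x$.

By saturation, there is $x$ with $|x|=r$ and $|f(\zeta x)|=|f(x)|$ for every root of unity $\zeta$. The definable set $\{y:|f(y)|=|f(x)|\}$ then meets infinitely many classes of $B(0,r)$. By (C2) it contains almost all points of $B(0,r)$. This determines $\varphi_f(r)$, and $\varphi_f$ is definable because "for almost all" is first-order.

The definable set $\{x\ne0:|f(x)|=\varphi_f(|x|)\}$ meets every sphere, so (C3) gives (1). ∎

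## 3. The doubling identity and the gap

For $s>1$ in $\Gamma$, let $U_s$ be the nonempty annulus $\{x:1<|x|<s\}$.

**Lemma 2** (doubling). *Let $f\colon U_{s_0}\to K^\times$ and $\varphi\colon(1,s_0)\to\Gamma$ be definable, with $|f(x)|=\varphi(|x|)$. Then $\varphi(r^2)/\varphi(r)^2$ is constant on some interval $(1,s)$ with $s>1$.*

*Proof.* Say that a condition on $x$ holds *eventually* if it holds throughout some $U_s$. By (C3), a definable condition either eventually holds or eventually fails. By saturation, countably many conditions that each hold eventually hold on a common $U_s$. If $P(x)$ holds eventually, then so do $P(x^2)$ and, for any unit $u$, $P(ux)$.

*Step 1. For each unit $u$, the function $h(x)=\operatorname{res}\bigl(f(ux)/f(x)\bigr)$ is eventually equal to a constant $\chi(u)\in k^\times$.*

Since $|f(ux)|=|f(x)|$, the function $h$ takes values in $k^\times$. Suppose that it is not eventually constant. Then for each $\alpha\in k$, eventually $h(x)\neq\alpha$. Hence some $h(U_s)$ omits infinitely many elements of $k$. Being definable, $h(U_s)$ is finite. Its finitely many elements are also eventually omitted, so some $U_{s'}$ is empty, a contradiction.

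*Step 2. Put $F(x)=f(x^2)/f(x)^2$. For each unit $u$, eventually $F(ux)\sim F(x)$.*

The identity

$$\frac{f(u^2x)}{f(x)}=\frac{f(u\cdot ux)}{f(ux)}\cdot\frac{f(ux)}{f(x)}$$

gives $\chi(u^2)=\chi(u)^2$. Therefore

$$\frac{F(ux)}{F(x)}=\frac{f(u^2x^2)}{f(x^2)}\cdot\left(\frac{f(ux)}{f(x)}\right)^{-2}$$

is eventually a unit with residue $\chi(u^2)\chi(u)^{-2}=1$.

*Step 3. For some $s$, the function $F$ maps each sphere in $U_s$ into a single $\sim$-class.*

Choose units $u_1,u_2,\dots$ with distinct residues. Choose $s>1$ with $s^2\le s_0$ such that $F(u_ix)\sim F(x)$ for all $i$ and all $x\in U_s$. For $x\in U_s$, the definable set

$$Y_x=\{y:|y|=|x|\text{ and }F(y)\sim F(x)\}$$

contains every $u_ix$. By (C2) it contains almost all points of $B(0,|x|)$. So if $|x'|=|x|$, then $Y_x$ meets $Y_{x'}$, and $F(x)\sim F(x')$.

*Step 4. Conclusion.*

We have $|F(x)|=\psi(|x|)$, where $\psi(r)=\varphi(r^2)/\varphi(r)^2$. By the monotonicity theorem, after decreasing $s$, the function $\psi$ is constant or injective on $(1,s)$.

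Suppose that it is injective. By Step 3, for each $r\in(1,s)$ the definable set $F(U_s)$ meets the sphere of radius $\psi(r)$ in a nonempty subset of a single $\sim$-class. It thus meets infinitely many spheres without containing them, contrary to (C3). So $\psi$ is constant. ∎

**Lemma 3** (gap). *Let $f\colon K\to K$ be definable and identically zero near $0$, and let $R\in\Gamma$. There is $\delta\in\Gamma$ such that, for every $r\le R$, either $\varphi_f(r)=0$ or $\varphi_f(r)\ge\delta$.*

*Proof.* Let $Z=\{r\in\Gamma:r\le R,\ \varphi_f(r)\ne0\}$. This set is bounded below in $\Gamma$, because $f$ vanishes near $0$. By the monotonicity theorem and (1), $Z$ is a finite union of points and open intervals $I$, with endpoints in $\Gamma$, such that $\varphi_f$ is monotone on $I$ and $|f(x)|=\varphi_f(|x|)$ whenever $|x|\in I$.

If there is no such $\delta$, then on one of these intervals $\varphi_f$ tends to $0$ at an endpoint, say $|t|$. Consider $x\mapsto f(tx)$ if this is the left endpoint, and $x\mapsto f(t/x)$ if it is the right endpoint. On some $U_{s_0}$ this function satisfies the hypothesis of Lemma 2, with $\varphi(r)=\varphi_f(|t|r)$ or $\varphi(r)=\varphi_f(|t|/r)$ respectively.

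In both cases $\varphi$ is increasing and $\varphi(r)\to0$ as $r\to1^+$. Hence

$$\frac{\varphi(r^2)}{\varphi(r)^2}\ \ge\ \frac1{\varphi(r)}\ \longrightarrow\ \infty\qquad\text{as }r\to1^+,$$

contradicting Lemma 2. ∎

## 4. Exchange

**Proposition 4.** *For every definable $g\colon K\to K$, the set $\{g(a): g\text{ is constant near }a\}$ is finite.*

*Proof.* Suppose that $g$ is constant near each of $a_1,a_2,\dots$ and that the values $g(a_i)$ are distinct. By saturation, choose $R\in\Gamma$ with $|a_i|\le R$ for all $i$. Lemma 3, applied to $x\mapsto g(a_i+x)-g(a_i)$ and $R$, gives some $\delta_i\in\Gamma$. By saturation again, choose $\delta\in\Gamma$ with $\delta\le\delta_i$ for all $i$.

Call $a\in B(0,R)$ *good* if the following holds for every $r\le R$:

> If $|g(x)-g(a)|<\delta$ for almost all $x\in B(a,r)$, then $g(x)=g(a)$ for almost all $x\in B(a,r)$.

The set of good points is definable and contains every $a_i$. Its image under $g$ is therefore infinite. By (C1), this image contains a ball $V$, which we may take to have radius less than $\delta$.

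Write $g^{-1}(V)$ as a Boolean combination of balls and points $P_1,\dots,P_m$. The set $V$ is infinite, and each of its elements has a good preimage. By the pigeonhole principle, there are good points $a,b\in g^{-1}(V)$ with $g(a)\ne g(b)$ that belong to exactly the same sets $P_j$.

Let $r=|a-b|\le R$ and $B=B(a,r)=B(b,r)$. The points $a$ and $b$ lie in different classes of $B$. By $(*)$, a set $P_j$ that contains both of them contains $B$, and a set $P_j$ that contains neither meets at most one class of $B$. So almost all $x\in B$ belong to exactly the same sets $P_j$ as $a$, and hence satisfy $g(x)\in V$.

Thus $|g(x)-g(a)|<\delta$ and $|g(x)-g(b)|<\delta$ for almost all $x\in B$. Since $a$ and $b$ are good, $g(a)=g(x)=g(b)$ for almost all $x\in B$. This is a contradiction. ∎

*Proof of the Theorem.* Suppose that $c\in\operatorname{acl}(Ab)$ and $b\notin\operatorname{acl}(Ac)$. We show that $c\in\operatorname{acl}(A)$.

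Choose a formula $\theta(x,y)$ over $A$ such that $\theta(b,y)$ isolates $\operatorname{tp}(c/Ab)$, and let $c_1,\dots,c_n$ be its distinct solutions. By strengthening $\theta$, we may assume that $\theta(x,K)$ has at most $n$ elements for every $x$.

Each $c_i$ has the same type as $c$ over $Ab$, so $b\notin\operatorname{acl}(Ac_i)$. The boundary of $\theta(K,c_i)$ is $Ac_i$-definable, and it is finite by (C1). Hence $b$ lies in the interior of each $\theta(K,c_i)$. It follows that $\theta(x,K)=\{c_1,\dots,c_n\}$ for all $x$ near $b$.

Define $A$-definable functions $g_0,\dots,g_n\colon K\to K$ by

$$\prod_{y\in\theta(x,K)}(Y-y)=\sum_{j=0}^n g_j(x)\,Y^j.$$

Each $g_j$ is constant near $b$. By Proposition 4, $g_j(b)$ belongs to a finite $A$-definable set, so $g_j(b)\in\operatorname{acl}(A)$. Since $c$ is a root of the monic polynomial $\sum_j g_j(b)Y^j$, we conclude that $c\in\operatorname{acl}(A)$. ∎
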